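\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{A short proof of strong asymptotic freeness\\ for Wigner and Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n^{(1)},\ldots,X_n^{(r)}$ be independent Hermitian Wigner matrices built
from a law with mean $0$, variance $1$ and a finite eighth moment, and let
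$(x_1,\ldots,x_r)$ be a semicircular system. We give an elementary proof that,
almost surely, for every noncommutative polynomial $p$,
\begin{equation}\label{strong}
\lim_{n\to\infty}\|p(X_n^{(1)},\ldots,X_n^{(r)})\|=\|p(x_1,\ldots,x_r)\|.
\end{equation}
The same proof applies to Wishart matrices, with free Marchenko--Pastur limits.
This covers both theorems of Capitaine and Donati-Martin \cite{CD}. On random
vectors of low degree, the degree-raising parts of the matrices are nearly
isometries with orthogonal ranges, hence nearly free creation operators. We use
no linearisation, no random resolvent, no concentration inequality and no
previous limit theorem for random matrices.
\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 60B20, 46L54, 15B52.\\
{\it Key words}: Random matrices, strong convergence, Fock space, Wold decomposition.

\section{Introduction}

Voiculescu \cite{V} discovered that the mixed moments of independent GUE matrices
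converge to those of a semicircular system. Haagerup and Thorbj\o rnsen \cite{HT}
proved the convergence of norms \eqref{strong} for these matrices, and Schultz
\cite{S} treated the GOE and the GSE. Capitaine and Donati-Martin \cite{CD}
obtained \eqref{strong} for Wigner matrices whose law is symmetric and satisfies
a Poincar\'e inequality, as well as its analogue for Wishart matrices. Anderson
\cite{A} later showed that a fourth moment suffices for the corners of an infinite
Wigner array. These proofs linearise $p$ and then study a matrix-valued Stieltjes
transform. In \cite{CD}, this transform is expanded up to an error $O(n^{-2})$,
and the term of order $n^{-1}$ has to be computed and its support located.

Other approaches are now available (see the survey \cite{vH}). The Gaussian case
can be proved by interpolation \cite{CGP,BBvH} or by the polynomial method
\cite{CGTvH,CGvH}. One can then pass to other laws through the universality
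theorem of Brailovskaya and van Handel \cite{BvH}, of which Tropp \cite{T} has
given a more elementary treatment. This route combines two substantial results.
Our aim is to prove the theorems of \cite{CD} directly, by one argument in which
the Gaussian law plays no special role. Here are its steps in the Wigner case,
where we write $X_i$ for $X_n^{(i)}$.

\medskip\noindent{\bf Step 1: Raising and lowering the degree.}
After truncation, we let $X_i$ act by multiplication on random vectors, graded by
the Hoeffding decomposition \cite{H}. Then $X_i=L_i+L_i^*+D_i$, where $L_i$ raises
the degree by one and $D_i$ preserves it. In degrees at most
$k=\lfloor(\log n)^2\rfloor$, the operator $D_i$ is negligible.

\medskip\noindent{\bf Step 2: The Cuntz--Toeplitz relations.}
In these degrees, the Cauchy--Schwarz and Bessel inequalities give
\begin{equation}\label{cuntz}
L_i^*L_j=\delta_{ij}+O(k/n).
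\end{equation}

\medskip\noindent{\bf Step 3: Embedding into the Fock space.}
A polar decomposition makes \eqref{cuntz} exact. Isometries which have orthogonal
ranges and raise a degree are copies of the free creation operators $\ell_i$.
Thus, in low degree, $p(X)$ is close in norm to a direct sum of copies of $p(x)$,
where $x_i=\ell_i+\ell_i^*$.

\medskip\noindent{\bf Step 4: High moments.}
For self-adjoint $p$, we apply this approximation $m\gg\log n$ times, starting
from constant vectors. We get $\E\Tr p(X)^{2m}\le n(\|p(x)\|+o(1))^{2m}$, which is
the upper bound in \eqref{strong}. A similar iteration gives the lower bound.

\medskip
Two recent papers are close to this argument. Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} bound the norm of a Gaussian series
by writing it as $L+L^*$ on polynomials of low degree. The Gaussian forms of
Steps 1 and 2 and of the passage to high moments are theirs; in particular, our
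estimate \eqref{cross} is a version of their Proposition 1.3. Their main random
matrix results concern linear expressions in Gaussian variables, and they announce
further work on universality. Related decompositions are used in \cite{CC,Two}.
Shlyakhtenko \cite[Section 4.3]{Sh} deduces strong convergence from asymptotic
Cuntz relations, for matrices whose entries are $q$-creation operators with
$-1<q<1$. This range excludes commuting entries. Toeplitz algebras also serve to
prove permanence properties of strong convergence; see Shlyakhtenko's appendix to
\cite{M}, and \cite{GK}. Finally, the exact statement in Step 3 is the Wold
decomposition of a row isometry \cite{P}. What we add is the use of this
decomposition in low degree only, together with a grading suited to any law of
the entries. This handles all polynomials, both inequalities and both ensembles.

Section 2 fixes the notations. Section 3 contains Steps 3 and 4, in a form common
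to the two models. Steps 1 and 2 are carried out in Section 4, which ends with the
theorem for Wigner matrices. Section 5 deals with Wishart matrices.

\section{Notations and preliminaries}

Inner products are linear in the second variable. We write $(v_t)$ and $(E_{st})$
for the canonical bases of $\C^N$ and $M_N(\C)$, $|\cdot|$ for the Euclidean norm
and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The dependence on $n$ is usually
omitted. The symbol $o(1)$ stands for a deterministic sequence tending to $0$,
independent of the vectors under consideration.

\subsection{The Fock space}

The full Fock space $\cF$ has an orthonormal basis $(\Omega_w)$ indexed by the
words $w$ in $\{1,\ldots,r\}$. Let $\Omega$ correspond to the empty word, let
$P_\Omega$ be the projection onto $\C\Omega$, and put
$\tau(y)=\langle\Omega,y\Omega\rangle$. The creation operators
$\ell_i\Omega_w=\Omega_{iw}$ satisfy
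\begin{equation}\label{fock}
\ell_i^*\ell_j=\delta_{ij},\qquad \sum_{i=1}^r\ell_i\ell_i^*=1-P_\Omega .
\end{equation}
We use the following textbook facts \cite[Lectures 3 and 7]{NS}.
\begin{itemize}
\item The unital $*$-algebras generated by $\ell_1,\ldots,\ell_r$ are free with
respect to $\tau$. The $\ell_i+\ell_i^*$ are standard semicircular, and $\tau$ is
faithful on the $C^*$-algebra they generate.
\item In a $C^*$-algebra with a faithful state $\tau$,
\begin{equation}\label{faithful}
\|h\|=\lim_{j\to\infty}\tau(h^j)^{1/j}\qquad\mbox{for } h\ge0.
\end{equation}
\end{itemize}
As in \cite{CD}, the limiting variables live in a $C^*$-probability space with a
faithful state. By \eqref{faithful}, the norms $\|p(x)\|$ do not depend on the
choice of this space.

\subsection{The matrix models}

Let $\mu$ be a law on $\R$ with mean $0$, variance $1$ and a finite eighth moment.
The Hermitian matrices
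\begin{equation}\label{basis}
E_{ss},\qquad \frac{E_{st}+E_{ts}}{\sqrt2},\qquad
\sqrt{-1}\;\frac{E_{st}-E_{ts}}{\sqrt2}\qquad(s<t)
\end{equation}
form an orthonormal basis of $M_N(\C)$. We consider
\begin{equation}\label{model}
X_i=\sum_{e\in I_i}\xi_eB_e,\qquad 1\le i\le r.
\end{equation}
Here $I=I_1\sqcup\cdots\sqcup I_r$, the $(\xi_e)_{e\in I}$ are independent with law
$\mu$, and for each $i$ the family $(\sqrt n\,B_e)_{e\in I_i}$ lists the part of
\eqref{basis} specified below. Put $\Sigma=(\sum_{e\in I_i}B_e^2)^{1/2}$.
\begin{itemize}
\item {\it Wigner case.} We take $N=n$ and the whole basis, so that $\Sigma=1_n$.
The $X_i$ are independent Wigner matrices with law $\mu$, in the sense of
\cite{CD}. We set $Z_i=X_i$.
\item {\it Wishart case.} We take $N=n+n'$, where
$\alpha_n:=n'/n\to\alpha\in(0,\infty)$, and the off-diagonal elements of
\eqref{basis} with $s\le n<t$. Then
$$X_i=\begin{pmatrix}0&G_i\\G_i^*&0\end{pmatrix},\qquad
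\Sigma=\begin{pmatrix}\sqrt{\alpha_n}\,1_n&0\\0&1_{n'}\end{pmatrix},$$
and we set $Z_i=G_iG_i^*$. When $\mu$ is Gaussian, the $Z_i$ are independent
complex Wishart matrices with parameter $n'$ and variance $1/n$.
\end{itemize}
In both cases $Z=(Z_1,\ldots,Z_r)$ consists of Hermitian $n\times n$ matrices. No
assumption is made on the joint law for different values of $n$.

\begin{lemma}\label{trunc}
To prove that, almost surely, $\|p(Z)\|\to\|p(x)\|$ for all $p$, we may replace
$\mu$ by laws $\mu_n$ with mean $0$ and variance $1$ under which
\begin{equation}\label{bounded}
|\xi_e|\le 2n^{2/5}.
\end{equation}
\end{lemma}
\begin{proof}
Let $b_n$ and $\sigma_n^2$ be the mean and variance of
$\xi_e'=\xi_e1_{\{|\xi_e|\le n^{2/5}\}}$. Then $\sigma_n\to1$ and
$|b_n|\le n^{-6/5}\E\xi_e^4$, so $\hat\xi_e=(\xi_e'-b_n)/\sigma_n$ satisfies
\eqref{bounded} for large $n$. With $\hat X_i$, $\hat Z_i$ built from these
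variables,
\begin{equation}\label{split}
X_i=\sigma_n\hat X_i+b_n\sum_{e\in I_i}B_e+\sum_{e\in I_i}(\xi_e-\xi_e')B_e .
\end{equation}
The second term tends to $0$, since $\|\sum_{e\in I_i}B_e\|_2=O(\sqrt n)$. The
third is nonzero with probability $O(n^2n^{-16/5})$, so almost surely it vanishes
for large $n$. If the convergence holds for $\hat Z$, the norms $\|\hat X_i\|$ are
almost surely bounded. Hence $\|X_i-\hat X_i\|\to0$, and
$\|p(Z)-p(\hat Z)\|\to0$ for all $p$.
\end{proof}
From now on we assume \eqref{bounded}.

\subsection{The degree of a random vector}

Let $\cH=L^2(\R^I,\mu_n^{\otimes I};\C^N)$, with $\|u\|^2=\E|u|^2$. Let $\cK$ be the
subspace of functions with values in $\C^n=\mathrm{span}(v_1,\ldots,v_n)$. By
multiplication, $\xi_e$, $B_e$ and $X_i$ act on $\cH$, and $Z_i$ acts on $\cK$.

Let $\E_e$ denote integration in the variable $\xi_e$ alone, and $Q_e=1-\E_e$. The
$Q_e$ are commuting orthogonal projections. Therefore
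$$\cH=\bigoplus_{m\ge0}\cH_m,\qquad \cH_m=\ker\Big(\sum_{e\in I}Q_e-m\Big).$$
The elements of $\cH_{\le m}=\cH_0\oplus\cdots\oplus\cH_m$ are said to have
{\it degree} at most $m$, and we use the same language for scalar functions.
Constants have degree $0$. Define
$$a_e=\E_e\,\xi_e,\qquad a_e^*=\xi_e\,\E_e .$$
These operators commute with constant matrices. We have $\E_e\xi_e\E_e=0$ and
$\E_e\xi_e^2\E_e=\E_e$. It follows that $a_e^*=Q_e\xi_e\E_e$ maps $\cH_m$ into
$\cH_{m+1}$, and that
\begin{equation}\label{rel}
a_ea_e^*=1-Q_e,\qquad a_e^*a_e\le Q_e,\qquad a_ea_f^*=a_f^*a_e\quad(e\ne f),
\end{equation}
\begin{equation}\label{xi}
\xi_e=a_e^*+a_e+Q_e\xi_eQ_e .
\end{equation}
The last term commutes with every $Q_f$, so it preserves each $\cH_m$. Thus
multiplication by a polynomial of degree $d$ in the $\xi_e$ raises the degree by at
most $d$.

Throughout, $k=\lfloor(\log n)^2\rfloor$, and $\|A\|_{(k)}$ is the norm of the
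restriction of an operator $A$ to $\cH_{\le k}$. By \eqref{rel},
\begin{equation}\label{number}
\sum_{e\in I}\|a_eu\|^2\le\sum_{e\in I}\|Q_eu\|^2\le k\|u\|^2,
\qquad u\in\cH_{\le k}.
\end{equation}

\section{From almost isometries to convergence of norms}

\subsection{Embedding into the Fock space}

\begin{lemma}\label{wold}
Let $T_1,\ldots,T_r$ be bounded operators on $\cH$ with $T_i\cH_m\subset\cH_{m+1}$
for all $m$, and suppose that $\|T_i^*T_j-\delta_{ij}\|_{(k)}\le\varepsilon<1/r$
for all $i,j$. Then there are a Hilbert space $\cW$ and an isometry
$U:\cH_{\le k+1}\to\cF\otimes\cW$ such that
\begin{equation}\label{inter}
\|UT_i-(\ell_i\otimes1)U\|_{(k)}\le r\varepsilon,\qquad
\|UT_i^*-(\ell_i^*\otimes1)U\|_{(k)}\le r\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Define $T:(\cH_{\le k})^r\to\cH_{\le k+1}$ by $T(u_1,\ldots,u_r)=\sum_iT_iu_i$. The
operator $T^*T=[T_i^*T_j]$ preserves each $(\cH_m)^r$, and
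$\|T^*T-1\|\le r\varepsilon<1$. So $V=T(T^*T)^{-1/2}$ is an isometry which raises
the degree by one, and
$$\|T-V\|=\|(T^*T)^{1/2}-1\|\le r\varepsilon .$$
Its components $V_i:\cH_{\le k}\to\cH_{\le k+1}$ are isometries with orthogonal
ranges. Put $\cW=\ker V^*$ and $\cW_m=\cW\cap\cH_m$. Then $\cH_0=\cW_0$ and
$$\cH_m=\cW_m\oplus V_1\cH_{m-1}\oplus\cdots\oplus V_r\cH_{m-1},
\qquad 1\le m\le k+1.$$
For a word $w=i_1\cdots i_j$ of length $|w|=j$, write $V_w=V_{i_1}\cdots V_{i_j}$.
By induction, $\cH_m$ is the orthogonal sum of the spaces $V_w\cW_{m-|w|}$,
$|w|\le m$. Hence
$$U(V_wy)=\Omega_w\otimes y\qquad(y\in\cW_j,\ j+|w|\le k+1)$$
defines an isometry. On $\cH_{\le k}$ we have $UV_i=(\ell_i\otimes1)U$. We also have
$UV_i^*=(\ell_i^*\otimes1)U$, because $V_i^*V_j=\delta_{ij}$ and $V_i^*\cW=0$.
Replacing $V_i$ by $T_i$ gives \eqref{inter}.
\end{proof}

Now fix a noncommutative polynomial $q$ of degree at most $2$ such that the
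operators $x_i=q(\ell_i,\ell_i^*)$ are self-adjoint and $\tau$ is faithful on
$C^*(1,x_1,\ldots,x_r)$. In the rest of this section, we assume that for each $n$
there are bounded operators $T_i$, with $T_i\cH_m\subset\cH_{m+1}$, such that
\begin{itemize}
\item[(A)] $\|T_i^*T_j-\delta_{ij}\|_{(k)}=o(1)$;
\item[(B)] $\|Z_iu-q(T_i,T_i^*)u\|\le o(1)\|u\|$ for $u\in\cK$ of degree at most
$k-1$;
\item[(C)] $\|T_i^*(gv_1)\|\le o(1)\|g\|$ for scalar functions $g$ of degree at
most $k$.
\end{itemize}
These assumptions are verified in Sections 4 and 5. For large $n$, let $U$ be given
by Lemma \ref{wold}.

\begin{lemma}\label{poly}
Let $p$ be a polynomial of degree at most $d$, where $d\ge1$. For all $u\in\cK$ of
degree at most $k-2d$,
\begin{equation}\label{key}
\|Up(Z)u-(p(x)\otimes1)Uu\|\le o(1)\|u\| .
\end{equation}
In particular, $\|p(Z)u\|\le(\|p(x)\|+o(1))\|u\|$.
\end{lemma}
\begin{proof}
Estimates of this form pass to products, as long as the intermediate vectors have
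admissible degree. Indeed,
$$UAA'-yy'U=(UA-yU)A'+y(UA'-y'U),$$
and the estimate for $(A',y')$ gives $\|A'u\|\le(\|y'\|+o(1))\|u\|$. Starting from
\eqref{inter}, we obtain the estimate for the pair $(q(T_i,T_i^*),x_i\otimes1)$ on
$\cH_{\le k-1}$. By (B), it holds for $(Z_i,x_i\otimes1)$ on $\cK\cap\cH_{\le k-1}$.
Since $Z_i$ preserves $\cK$ and raises the degree by at most $2$, we get
\eqref{key} for monomials by induction, and then for $p$ by linearity.
\end{proof}

\subsection{First inequality}

\begin{proposition}\label{upper}
For each polynomial $p$, almost surely $\limsup_n\|p(Z)\|\le\|p(x)\|$.
\end{proposition}
\begin{proof}
Let $d\ge1$ bound the degree of $h=p^*p$, and put $m=\lfloor k/(2d)\rfloor$. For
$j<m$ and $t\le n$, the vector $h(Z)^jv_t\in\cK$ has degree at most $k-2d$. We can
therefore apply Lemma \ref{poly} $m$ times, always with the same polynomial $h$:
$$\E\|h(Z)\|^{2m}\le\E\Tr h(Z)^{2m}=\sum_{t=1}^n\|h(Z)^mv_t\|^2
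\le n\big(\|h(x)\|+o(1)\big)^{2m}.$$
For $\delta>0$, Markov's inequality gives
$$\PP\big(\|h(Z)\|\ge\|h(x)\|+\delta\big)\le
n\left(\frac{\|h(x)\|+o(1)}{\|h(x)\|+\delta}\right)^{2m}.$$
This is summable because $m/\log n\to\infty$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Second inequality}

\begin{proposition}\label{lower}
For each polynomial $p$, almost surely the entry $p(Z)_{11}$ converges to
$\tau(p(x))$, and $\liminf_n\|p(Z)\|\ge\|p(x)\|$.
\end{proposition}
\begin{proof}
For the first assertion we subtract a constant and assume $\tau(p(x))=0$, that is,
$P_\Omega p(x)P_\Omega=0$. Put $\zeta=p(Z)_{11}$, let $d\ge1$ bound the degree of
$p$, and let $m=\lfloor k/(2d)\rfloor$. For scalar $g$ of degree at most $k$, it
follows from \eqref{fock}, \eqref{inter} and (C) that
\begin{equation}\label{vacuum}
\|((1-P_\Omega)\otimes1)U(gv_1)\|^2=\sum_{i=1}^r\|(\ell_i^*\otimes1)U(gv_1)\|^2
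\le o(1)\|g\|^2 .
\end{equation}
If $g$ has degree at most $k-2d$, then $g'=\zeta g$ has degree at most $k$, and by
\eqref{key},
$$\|g'\|^2=\langle g'v_1,p(Z)gv_1\rangle
\le\big|\langle U(g'v_1),(p(x)\otimes1)U(gv_1)\rangle\big|+o(1)\|g'\|\|g\| .$$
By \eqref{vacuum}, we may apply $P_\Omega\otimes1$ to both $U(g'v_1)$ and $U(gv_1)$
at the cost of another error $o(1)\|g'\|\|g\|$. The inner product then vanishes.
Hence $\|\zeta g\|\le o(1)\|g\|$. Taking $g=1,\zeta,\ldots,\zeta^{m-1}$, we get
$\E|\zeta|^{2m}\le(o(1))^{2m}$. As above, $\zeta\to0$ almost surely.

Now let $p$ be arbitrary and $h=p^*p$. Almost surely, for every $j\ge1$,
$$\liminf_n\|h(Z)\|^j\ge\lim_n\,(h(Z)^j)_{11}=\tau(h(x)^j),$$
and we conclude by \eqref{faithful}.
\end{proof}

The two propositions hold outside a single null set for all $p$ with coefficients
in ${\mathbb Q}[\sqrt{-1}]$. There $\sup_n\|Z_i\|<\infty$, so we can approximate the
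coefficients of an arbitrary polynomial. We have proved:

\begin{proposition}\label{criterion}
Under {\rm(A)}, {\rm(B)} and {\rm(C)}, almost surely $\|p(Z)\|\to\|p(x)\|$ for all
polynomials $p$.
\end{proposition}

\section{The iid case}

Subsections 4.1 and 4.2 apply to both versions of the model \eqref{model}.

\subsection{The master equation}

Multiplying \eqref{xi} by $B_e$ and summing, we obtain
\begin{equation}\label{master}
X_i=L_i+L_i^*+D_i,\qquad L_i=\sum_{e\in I_i}B_ea_e^*,\qquad
D_i=\sum_{e\in I_i}B_eQ_e\xi_eQ_e .
\end{equation}
Here $L_i\cH_m\subset\cH_{m+1}$ and $D_i\cH_m\subset\cH_m$.

\subsection{Master inequality}

\begin{proposition}\label{ineq}
For all $i,j$ and all scalar functions $g$ of degree at most $k$,
$$\|L_i^*L_j-\delta_{ij}\Sigma^2\|_{(k)}\le\frac{3k}{n},\qquad
\|D_i\|_{(k)}\le\frac{2k}{n^{1/10}},\qquad
\|L_i^*(gv_1)\|^2\le\frac kn\,\|g\|^2 .$$
\end{proposition}
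\begin{proof}
Below, $e$ runs over $I_i$ and $f$ over $I_j$. The first two operators preserve
$\cH_{\le k}$, so it suffices to test them on unit vectors $u,u'\in\cH_{\le k}$.
Since $\|B_e\|\le n^{-1/2}$, the bounds \eqref{bounded} and \eqref{number} give
$$|\langle u',D_iu\rangle|\le 2n^{-1/10}\sum_e\|Q_eu'\|\|Q_eu\|\le 2kn^{-1/10}.$$

Next, by \eqref{rel},
$$L_i^*L_j-\delta_{ij}\Sigma^2=-\delta_{ij}\sum_eB_e^2Q_e
+\sum_{e\ne f}B_eB_f\,a_f^*a_e .$$
The first sum contributes at most $k/n$, by the same argument. To treat the second,
let $\Pi_e$ be the diagonal projection onto the one or two coordinates on which
$B_e$ is supported. Diagonal projections commute, so $B_eB_f=B_e\Pi_f\Pi_eB_f$. For
$z\in\C^N$, Bessel's inequality in $M_N(\C)$ gives
$$\sum_e|\langle v_t,B_ez\rangle|^2=\sum_e|\Tr(B_ezv_t^*)|^2\le\frac{|z|^2}{n},
\qquad\mbox{so}\qquad\sum_e|\Pi_fB_ez|^2\le\frac2n|z|^2 .$$
The same holds with $e$ and $f$ exchanged. By the Cauchy--Schwarz inequality and
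\eqref{number},
\begin{align}
\sum_{e\ne f}|\langle u',B_eB_fa_f^*a_eu\rangle|
&=\sum_{e\ne f}|\langle\Pi_fB_ea_fu',\Pi_eB_fa_eu\rangle|\nonumber\\
&\le\Big(\frac2n\sum_f\|a_fu'\|^2\Big)^{1/2}
\Big(\frac2n\sum_e\|a_eu\|^2\Big)^{1/2}\le\frac{2k}{n}.\label{cross}
\end{align}

Finally, $L_i^*(gv_1)=\sum_e(a_eg)B_ev_1$ and the $\sqrt n\,B_e$ are orthonormal.
Hence
$$\|L_i^*(gv_1)\|^2\le\E\Big\|\sum_e(a_eg)B_e\Big\|_2^2
=\frac1n\sum_e\|a_eg\|^2\le\frac kn\|g\|^2,$$
which is the last estimate.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{wigner}
Let $\mu$ have mean $0$, variance $1$ and a finite eighth moment. Let
$X_n^{(1)},\ldots,X_n^{(r)}$ be independent Wigner matrices with law $\mu$, and let
$(x_1,\ldots,x_r)$ be a semicircular system. With probability one, \eqref{strong}
holds for every noncommutative polynomial $p$.
\end{theorem}
\begin{proof}
Truncate by Lemma \ref{trunc}, and take $T_i=L_i$ and $x_i=\ell_i+\ell_i^*$. Since
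$\Sigma=1_n$, the three estimates of Proposition \ref{ineq}, together with
\eqref{master}, give (A), (B) and (C). Apply Proposition \ref{criterion}.
\end{proof}

A law which satisfies a Poincar\'e inequality has exponential tails
\cite[Corollary 3.2]{L}, hence moments of all orders. If it is symmetric, it is
centred. So Theorem \ref{wigner} contains the theorem of \cite{CD} on Wigner
matrices.

\section{The Wishart case}

\subsection{The master equation}

We now put $T_i=L_i\Sigma^{-1}$. The matrix $\Sigma^{-1}$ is constant and bounded
uniformly in $n$, so Proposition \ref{ineq} gives (A) and (C). Equation
\eqref{master} reads $X_i=T_i\Sigma+\Sigma T_i^*+D_i$. The operators $T_i$, $T_i^*$
and $D_i$ exchange $\cK$ and $\cK^\perp$, while $\Sigma$ equals $\sqrt{\alpha_n}$ on
$\cK$ and $1$ on $\cK^\perp$. Therefore, on $\cK$,
$$Z_i=X_i^2=(T_i+\sqrt{\alpha_n}\,T_i^*+D_i)(\sqrt{\alpha_n}\,T_i+T_i^*+D_i).$$
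By (A), $\|T_i\|_{(k)}$ and $\|T_i^*\|_{(k)}$ are bounded. Since $\alpha_n\to\alpha$
and $\|D_i\|_{(k)}\to0$, condition (B) holds with
\begin{equation}\label{mp}
x_i=q(\ell_i,\ell_i^*)=c_ic_i^*,\qquad c_i=\ell_i+\sqrt\alpha\,\ell_i^* .
\end{equation}

\subsection{The limiting operators}

The Marchenko--Pastur law with parameter $\alpha$ is
$$\nu_\alpha(dt)=(1-\alpha)_+\,\delta_0(dt)
+\frac{\sqrt{(4\alpha-(t-1-\alpha)^2)_+}}{2\pi t}\,dt .$$

\begin{lemma}\label{limit}
The operators \eqref{mp} are free with law $\nu_\alpha$, and $\tau$ is faithful on
$C^*(1,x_1,\ldots,x_r)$.
\end{lemma}
\begin{proof}
Freeness is inherited from the $\ell_i$. We have
$x_i=\alpha+\ell_i\ell_i^*+\sqrt\alpha\,(\ell_i^2+\ell_i^{*2})$. On the orthonormal
sequence $(\ell_i^{2m}\Omega)_{m\ge0}$, this is the Jacobi matrix with diagonal
$(\alpha,1+\alpha,1+\alpha,\ldots)$ and off-diagonal entries $\sqrt\alpha$. By the
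Schur complement formula,
$$\tau((\lambda-x_i)^{-1})=\frac1{\lambda-\alpha-\alpha\gamma},\qquad
\mbox{where}\quad\gamma=\frac1{\lambda-1-\alpha-\alpha\gamma}$$
and $\gamma\to0$ as $\lambda\to\infty$. Solving for $\gamma$, we find
$$\tau((\lambda-x_i)^{-1})
=\frac{\lambda+1-\alpha-\sqrt{(\lambda-1-\alpha)^2-4\alpha}}{2\lambda},$$
which is the Stieltjes transform of $\nu_\alpha$.

For faithfulness, we adapt the usual argument with the right creation operators
$\rho_j\Omega_w=\Omega_{wj}$. From $[\ell_i,\rho_j]=0$,
$[\ell_i^*,\rho_j]=\delta_{ij}P_\Omega$ and the adjoint relations, we get, for
$\beta\in\R$,
$$[x_i,\rho_j+\beta\rho_j^*]=\delta_{ij}\Big((1-\beta\sqrt\alpha)\,c_iP_\Omega
+(\sqrt\alpha-\beta)\,P_\Omega c_i^*\Big).$$
The operator $c_iP_\Omega$ vanishes on words of odd length, and $P_\Omega c_i^*$ on
words of even length. Let $R_j$ act as $\rho_j+\alpha^{-1/2}\rho_j^*$ on words of
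even length and as $\rho_j+\alpha^{1/2}\rho_j^*$ on words of odd length. Since $x_i$
preserves the parity of the length, it commutes with every $R_j$. Moreover,
$R_{j_m}\cdots R_{j_1}\Omega$ equals $\Omega_{j_1\cdots j_m}$ plus a combination of
shorter words, so these vectors span a dense subspace of $\cF$. If
$y\in C^*(1,x_1,\ldots,x_r)$ and $\tau(y^*y)=0$, then $y\Omega=0$. Hence $y$
vanishes on all these vectors, and $y=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{wishart}
Let $Y_n^{(1)},\ldots,Y_n^{(r)}$ be independent $n\times n$ complex Wishart matrices
with parameter $n'$ and variance $1/n$, where $n'/n\to\alpha\in(0,\infty)$. Let
$x_1,\ldots,x_r$ be free with law $\nu_\alpha$. With probability one, for every
noncommutative polynomial $p$,
$$\lim_{n\to\infty}\|p(Y_n^{(1)},\ldots,Y_n^{(r)})\|=\|p(x_1,\ldots,x_r)\| .$$
The same holds for the matrices $G_iG_i^*$ of Section 2, for any $\mu$ with mean
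$0$, variance $1$ and a finite eighth moment.
\end{theorem}
\begin{proof}
Enlarging the probability space if necessary, we may write $Y_n^{(i)}=G_iG_i^*$ with
$\mu$ Gaussian. So it suffices to prove the last assertion. Truncate by Lemma
\ref{trunc}. Conditions (A), (B) and (C) were checked in Subsection 5.1, and we
conclude by Lemma \ref{limit} and Proposition \ref{criterion}.
\end{proof}

This contains the theorem of \cite{CD} on Wishart matrices, which assumes
$\alpha\ge1$ and a rate of convergence for $n'/n$.

\bigskip\noindent{\bf Remark:}
The eighth moment was used only for the last term of \eqref{split}. Both theorems
remain true if $\mu$ has a finite fourth moment and $\max_e|\xi_e|/\sqrt n\to0$
almost surely. Indeed, each row of $X_i$ involves $O(n)$ variables. The probability
that some row involves four variables of modulus larger than $n^{2/5}$ is thus
$O(n\,(n\cdot n^{-8/5})^4)=O(n^{-7/5})$, which is summable. So, for large $n$, the
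last term of \eqref{split} is a Hermitian matrix whose absolute row sums, and hence
whose norm, are at most $3\max_e|\xi_e|/\sqrt n$. For the corners of an infinite
Wigner array, the condition on the maximum follows from
$\sum_nn\,\PP(|\xi_e|>\delta\sqrt n)<\infty$ for all $\delta>0$. We thus recover the
fourth moment theorem of \cite{A} for the Wigner model considered here.

\end{document}
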